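\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\ux{\underline{x}}
\def\uz{\underline{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\def\id{\mathrm{id}}

\begin{document}

\title[An elementary stable splitting]
{An elementary stable splitting for spaces of almost commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Adem, Cohen and G\'omez that
the space of almost commuting $n$-tuples in a compact Lie group splits
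equivariantly after one suspension. The coordinates are split off one
at a time, and at each step an equivariant homotopy inverse is given by
a formula. The only tools are the exponential map and the addition of
maps out of a suspension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, not necessarily connected, and let
$K\subset G$ be a closed normal subgroup. The $K$-almost commuting
$n$-tuples in $G$ form the space
\[
B_{n}(G,K)=\{(x_{1},\dots,x_{n})\in G^{n} \mid
[x_{i},x_{j}]\in K \text{ for all } i,j\}.
\]
It is a $G$-space under conjugation, with base point $(1,\dots,1)$.
Write $S^{m}_{n}(G,K)$ for the subspace of tuples having at least $m$
entries equal to $1$, and write $\bar{B}_{n}(G,K)$ and
$\bar{S}^{m}_{n}(G,K)$ for the orbit spaces. When $K$ is trivial,
$B_{n}(G,K)$ is $\Hom(\Z^{n},G)$ and $\bar{B}_{n}(G,K)$ is the
representation space $\Rep(\Z^{n},G)$.

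The purpose of this paper is to give an elementary proof of the
following result. It is due to Adem, Cohen and G\'omez
\cite[Theorem 1.1]{ACG}, who state it for $K$ central.

\begin{theorem}\label{main}
Let $K$ be a closed normal subgroup of a compact Lie group $G$ and let
$n\ge 0$. There is a based $G$-equivariant homotopy equivalence
\[
\Theta(n):\Sigma B_{n}(G,K)\to \bigvee_{1\le r\le n}\Sigma
\Bigl(\bigvee^{\binom{n}{r}}B_{r}(G,K)/S^{1}_{r}(G,K)\Bigr),
\]
which induces a homotopy equivalence
\[
\bar{\Theta}(n):\Sigma \bar{B}_{n}(G,K)\to \bigvee_{1\le r\le n}\Sigma
\Bigl(\bigvee^{\binom{n}{r}}\bar{B}_{r}(G,K)/\bar{S}^{1}_{r}(G,K)\Bigr).
\]
Both maps are natural for homomorphisms of Lie groups $G\to G'$ that
carry $K$ into $K'$.
\end{theorem}

The non-equivariant splitting of $\Hom(\Z^{n},G)$ was found by Adem and
Cohen \cite{AC}, and it was extended to simplicial spaces in
\cite{ABBCG}. The proof in \cite{ACG} builds on this work. It first
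shows that consecutive stages of the filtration by the $S^{m}_{n}(G,K)$
form $G$-NDR pairs, and applies \cite{ABBCG} to the fixed points of each
subgroup. It then obtains $G$-CW homotopy types from real algebraic
geometry and the theory of $G$-ANRs, and concludes with the equivariant
Whitehead theorem.

Parts of that argument have known alternatives. The NDR property can be
deduced from equivariant triangulation theorems for semi-algebraic sets.
This is remarked in \cite[Section 4]{ACG}, and Villarreal \cite{V} uses
this method to treat the spaces $\Hom(L_{n},G)$ for every finitely
generated cosimplicial group $L$. Iriye and Kishimoto
\cite[Sections 2 and 3]{IK} give a short non-equivariant proof of the
splitting in \cite{ABBCG}. It assumes that the filtration consists of
cofibrations, and it quotes the classical theorem that a cofibration
splits after suspension once its suspension has a homotopy retraction.

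\medskip

The proof given here uses no filtration and none of these results. Let
$Y_{a,b}$ be obtained from $B_{a+b}(G,K)$ by collapsing the tuples that
have a $1$ among their first $a$ entries. The theorem is reduced to the
recursion
\begin{equation}\label{pascal}
\Sigma Y_{a,b+1}\simeq \Sigma Y_{a+1,b}\vee \Sigma Y_{a,b},
\end{equation}
which produces the binomial coefficients by Pascal's rule. Since
(\ref{pascal}) concerns a single coordinate, a homotopy inverse can be
written down by deforming that coordinate alone. The formula commutes
with conjugation, so equivariance needs no separate argument.

Several ingredients are taken from earlier work. The radial deformation
of $G$ in Section \ref{deformation} is that of \cite[Section 8]{AC} and
\cite[Section 4]{ACG}, though its compatibility with $K$ is checked here
more quickly by passing to $G/K$. The map $\Theta(n)$ is a sum of
suspended projections, as in \cite{ABBCG} and \cite{IK}. Subtracting a
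retraction from the identity of a suspension is a classical device, and
the prototype of all these splittings is that of $\Sigma(X\times Y)$
(see \cite[Proposition 4I.1]{H}). The contribution of this paper is to
organize the proof around (\ref{pascal}) and to carry it out with the
single formula (\ref{formula}) below.

\section{The spaces $Y_{a,b}$}\label{spaces}

This section introduces the spaces and maps that occur in the recursion.
The pair $(G,K)$ is fixed, and $B_{n}$ stands for $B_{n}(G,K)$.

\begin{definition}
For $a,b\ge 0$, let $Y_{a,b}$ be the based $G$-space obtained from
$B_{a+b}$ by identifying with the base point every tuple
$(x_{1},\dots,x_{a+b})$ such that $x_{i}=1$ for some $i\le a$.
\end{definition}

Thus $Y_{0,0}$ is a point, $Y_{0,n}=B_{n}$, and
$Y_{r,0}=B_{r}/S^{1}_{r}(G,K)$ for $r\ge 1$.

Write the elements of $B_{a+1+b}$ as $(\ux,g,\uz)$ with $\ux\in G^{a}$,
$g\in G$ and $\uz\in G^{b}$. A tuple remains almost commuting when an
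entry is deleted or a $1$ is inserted. Hence there are based $G$-maps
\begin{align*}
\iota&:Y_{a,b}\to Y_{a,b+1}, & (\ux,\uz)&\mapsto(\ux,1,\uz),\\
\rho&:Y_{a,b+1}\to Y_{a,b}, & (\ux,g,\uz)&\mapsto(\ux,\uz),\\
q&:Y_{a,b+1}\to Y_{a+1,b}, & (\ux,g,\uz)&\mapsto(\ux,g,\uz).
\end{align*}
Here $q$ is the quotient map that collapses the tuples with $g=1$.

\medskip

Suspensions are reduced. Points of $\Sigma Y$ are written $s\wedge y$
with $s\in[0,1]$, and $G$ acts trivially on $s$. The symbol $\simeq$
between maps means that they are homotopic through based $G$-maps. For
based $G$-maps $f,f':\Sigma Y\to Z$, let $f+f'$ be their concatenation
in the variable $s$ and let $-f$ be the reverse of $f$. These operations
make the based $G$-homotopy classes into a group, not necessarily
abelian, whose unit is the constant map $*$. Indeed, the usual
homotopies only reparametrize $s$ and so are equivariant. Directly from
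the definitions,
\[
e\circ(f\pm f')=e\circ f\pm e\circ f',\qquad
(f\pm f')\circ\Sigma d=f\circ\Sigma d\pm f'\circ\Sigma d
\]
for based $G$-maps $e:Z\to Z'$ and $d:Y'\to Y$.

\section{Deformations of compact Lie groups}\label{deformation}

All the Lie theory that is needed is contained in the next lemma. It
shrinks a neighborhood of $1$ in $G$ to a point while preserving almost
commutativity.

\begin{lemma}\label{shrink}
There are a homotopy $h_{t}:G\to G$, $0\le t\le 1$, which commutes with
conjugation, and a continuous conjugation invariant function
$u:G\to[0,1]$, such that
\begin{enumerate}
\item[(i)] $h_{0}=\id$, $h_{t}(1)=1$ for all $t$, and $u^{-1}(0)=\{1\}$;
\item[(ii)] if $u(g)<1$, then $h_{1}(g)=1$;
\item[(iii)] if $[x,g]\in K$, then $[x,h_{t}(g)]\in K$ for all $t$.
\end{enumerate}
\end{lemma}

\Proof
Let $p:G\to G/K$ be the projection. As $G$ is compact, its Lie algebra
$\g$ has an $\Ad$-invariant norm. Scale the norm so that $\exp$ maps the
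ball $D=\{\|y\|<3\}$ homeomorphically onto an open subset of $G$, and so
that the exponential map of $G/K$ is injective on $dp(D)$. Choose a
continuous function $\beta:[0,3)\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,3)$. For $y\in D$ put
\[
h_{t}(\exp y)=\exp\bigl((1-t\beta(\|y\|))\,y\bigr),\qquad
u(\exp y)=\min(1,\|y\|).
\]
Outside the compact set $\exp\{\|y\|\le 2\}$ put $h_{t}(g)=g$ and
$u(g)=1$. The two definitions are given on open sets and agree on their
intersection, so $h$ and $u$ are continuous. They respect conjugation
because $x(\exp y)x^{-1}=\exp(\Ad_{x}y)$. Properties (i) and (ii) are
clear from the formulas.

In (iii) it may be assumed that $g=\exp y$ with $y\in D$. The vectors
$dp(\Ad_{x}y)$ and $dp(y)$ lie in $dp(D)$ and have the same exponential,
namely $p(xgx^{-1})=p(g)$. They are therefore equal. Multiplying by
$\lambda\in\R$ and exponentiating gives
$p(x\exp(\lambda y)x^{-1})=p(\exp(\lambda y))$. Thus
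$[x,\exp(\lambda y)]\in K$ for every $\lambda$, which proves (iii).
\qed

\section{Stable decompositions}

In this section the recursion (\ref{pascal}) is established, and Theorem
\ref{main} is then deduced by induction.

\begin{proposition}\label{step}
Let $a,b\ge 0$, and let $j_{1}$ and $j_{2}$ be the inclusions of the two
summands of $\Sigma Y_{a+1,b}\vee\Sigma Y_{a,b}$. Then
\[
\theta=j_{1}\circ\Sigma q+j_{2}\circ\Sigma\rho:
\Sigma Y_{a,b+1}\to\Sigma Y_{a+1,b}\vee\Sigma Y_{a,b}
\]
is a based $G$-homotopy equivalence.
\end{proposition}

\Proof
Take $h$ and $u$ from Lemma \ref{shrink}. By (iii), the assignment
$(\ux,g,\uz)\mapsto(\ux,h_{t}(g),\uz)$ maps $B_{a+1+b}$ to itself. By
(i), it induces based $G$-homotopies $H_{t}$ of $Y_{a,b+1}$ and $H'_{t}$
of $Y_{a+1,b}$, both starting at the identity.

For $0\le t\le 1$ let $u_{t}(g)=\max(t,u(g))$, and define
$F_{t}:\Sigma Y_{a,b+1}\to\Sigma Y_{a,b+1}$ by
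\begin{equation}\label{formula}
F_{t}\bigl(s\wedge(\ux,g,\uz)\bigr)=
\begin{cases}
2s\,u_{t}(g)\wedge(\ux,h_{1}(g),\uz) & \text{if } s\le 1/2,\\
(2-2s)\,u_{t}(g)\wedge(\ux,1,\uz) & \text{if } s\ge 1/2.
\end{cases}
\end{equation}
The two lines agree at $s=1/2$: if $u_{t}(g)=1$ both give the base
point, and otherwise $h_{1}(g)=1$ by (ii). The formula gives the base
point when $s\in\{0,1\}$, when $\ux$ has an entry equal to $1$, and when
$(\ux,g,\uz)=(1,\dots,1)$. So it is well defined on $\Sigma Y_{a,b+1}$.
It is jointly continuous, since the product of a quotient map with the
identity of $[0,1]$ is a quotient map, and it commutes with conjugation.
Thus $F_{t}$ is a based $G$-homotopy.

Since $u(1)=0$, the map $F_{0}$ sends every point with $g=1$ to the base
point. Hence $F_{0}=\sigma\circ\Sigma q$ for a based $G$-map
\[
\sigma:\Sigma Y_{a+1,b}\to\Sigma Y_{a,b+1}.
\]
At the other end of the homotopy, $F_{1}=\Sigma H_{1}-\Sigma(\iota\rho)$.
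Therefore
\begin{equation}\label{first}
\sigma\circ\Sigma q\simeq \id-\Sigma(\iota\rho).
\end{equation}
The composite $\Sigma q\circ\sigma$ is given by (\ref{formula}) with
$t=0$, read in $\Sigma Y_{a+1,b}$. There the second line is the base
point. The first line equals $2s\wedge(\ux,h_{1}(g),\uz)$, because
either $u(g)=1$, or $h_{1}(g)=1$ and both expressions are the base
point. Therefore
\begin{equation}\label{second}
\Sigma q\circ\sigma=\Sigma H'_{1}+*\simeq\id.
\end{equation}

Let $\psi:\Sigma Y_{a+1,b}\vee\Sigma Y_{a,b}\to\Sigma Y_{a,b+1}$ be
$\sigma$ on the first summand and $\Sigma\iota$ on the second. By
(\ref{first}),
\[
\psi\circ\theta=\sigma\circ\Sigma q+\Sigma(\iota\rho)\simeq\id.
\]
To see that $\theta\circ\psi\simeq\id$, each summand is treated
separately. As $q\iota=*$ and $\rho\iota=\id$,
\[
\theta\circ\Sigma\iota=*+j_{2}\simeq j_{2}.
\]
Combining this with (\ref{first}) gives
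\[
\theta\circ\sigma\circ\Sigma q
\simeq\theta-\theta\circ\Sigma\iota\circ\Sigma\rho
\simeq(j_{1}\circ\Sigma q+j_{2}\circ\Sigma\rho)-j_{2}\circ\Sigma\rho
\simeq j_{1}\circ\Sigma q.
\]
Composing on the right with $\sigma$ and using (\ref{second}) yields
$\theta\circ\sigma\simeq j_{1}$. Hence $\psi$ is a $G$-homotopy inverse
of $\theta$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{main}: }
Define maps
\[
\Theta_{a,b}:\Sigma Y_{a,b}\to
\bigvee_{0\le r\le b}\ \bigvee^{\binom{b}{r}}\Sigma Y_{a+r,0}
\]
for all $a\ge 0$ by induction on $b$, setting
\[
\Theta_{a,0}=\id,\qquad
\Theta_{a,b+1}=(\Theta_{a+1,b}\vee\Theta_{a,b})\circ\theta.
\]
The target is as stated because
$\binom{b}{r-1}+\binom{b}{r}=\binom{b+1}{r}$. By Proposition \ref{step},
every $\Theta_{a,b}$ is a based $G$-homotopy equivalence. Now
$Y_{0,n}=B_{n}$, the space $Y_{0,0}$ is a point, and
$Y_{r,0}=B_{r}/S^{1}_{r}(G,K)$ for $r\ge 1$. Since suspension commutes
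with wedges, $\Theta(n)=\Theta_{0,n}$ is the required equivalence.

The maps $q$ and $\rho$ commute with those induced by a homomorphism of
pairs $(G,K)\to(G',K')$. Hence $\theta$ and $\Theta(n)$ are strictly
natural; the choice of $h$ and $u$ affects only the inverse. Finally,
$G$-maps and $G$-homotopies descend to orbit spaces, and passage to
orbits commutes with suspensions, with wedges and with collapsing
invariant subspaces. Thus $\Theta(n)$ induces the natural homotopy
equivalence $\bar{\Theta}(n)$.
\qed
\medskip

\begin{remark}
The splitting of the filtration, observed in \cite{ABBCG} and
\cite{ACG}, is also recovered. None of the maps and homotopies above
increases the number of entries of a tuple that differ from $1$.
Consequently, for $0\le m\le n$, the map $\Theta(n)$ restricts to a
$G$-homotopy equivalence from $\Sigma S^{m}_{n}(G,K)$ to the wedge of
the summands with $r\le n-m$.
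\end{remark}

\begin{remark}
Applying $h_{t}$ to all coordinates, together with the functions
$\max_{i}u(x_{i})$ on $B_{n}$ and $\min_{i}u(x_{i})$ on
$B_{r}/S^{1}_{r}(G,K)$, shows that the base points of these spaces are
equivariantly nondegenerate. Their reduced and unreduced suspensions
therefore have the same $G$-homotopy type.
\end{remark}

\end{document}
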